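\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\bn{\operatorname{BN}}
\newcommand\mv{\mathsf v}
\newcommand\eps{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Hyperk\"ahler Brill--Noether loci via slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of large genus generating the Picard group of a K3 surface $X$.
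Feyzbakhsh proved, by wall-crossing for Bridgeland stability conditions, that
restriction identifies certain moduli spaces of rank $r$ bundles on $X$ with
Brill--Noether loci of $C$. We give a short proof based on slope stability and
Mukai's inequality alone. The inverse of the restriction map is read off from the
Harder--Narasimhan filtration of a Lazarsfeld--Mukai kernel. The proof applies in
genus $g>16r^6+1$ and removes one of the two coprimality hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give an elementary proof of Feyzbakhsh's theorem \cite[Theorem 1.1]{Fey22}, which
realises hyperk\"ahler moduli spaces of bundles on a K3 surface as Brill--Noether loci
on a curve. That theorem extends Mukai's program \cite{Muk01,ABS14,Fey20} beyond
dimension two. Both the original proof and its refinement by Cheng, Li and Wu
\cite{CLW25} use Bridgeland wall-crossing.

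Let $0<k<r$ be coprime integers. Let $X$ be a complex K3 surface with $\Pic(X)=\Z H$,
where $H$ is ample and $H^2=2g-2$, and let $C\in|H|$ be arbitrary, possibly singular.
Define the integer $s$ by
\begin{equation}\label{eq:s}
-2\le k^2H^2-2rs<2r-2,
\end{equation}
and let $M_X(\mv)$ be the moduli space of Gieseker semistable sheaves on $X$ with
Mukai vector $\mv=(r,kH,s)$. We write
\[
\bn=\bn_C\big(r,k(2g-2),r+s\big)
\]
for the locus of semistable sheaves $F$ on $C$ of rank $r$ and degree $k(2g-2)$ with
$h^0(F)\ge r+s$. It carries its determinantal scheme structure, recalled in
Section~\ref{sec:review}.

\begin{Thm}\label{thm:main}
Assume $g>16r^6+1$. Then all sheaves in $M_X(\mv)$ are locally free, and restriction
\[
\Psi\colon M_X(\mv)\longrightarrow\bn,\qquad E\longmapsto E|_C,
\]
is an isomorphism of schemes.
\end{Thm}

In \cite{Fey22} this is proved for $g\gg0$ under the further hypothesis $\gcd(s,k)=1$.
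The locus there consists of vector bundles. We allow torsion-free sheaves, and the
proof shows that this makes no difference.

\begin{Cor}\label{cor:main}
Assume $g>16r^6+1$. Every $F\in\bn$ is a stable vector bundle with determinant
$\omega_C^{\otimes k}$ and exactly $r+s$ independent sections. The scheme $\bn$ is a
projective hyperk\"ahler manifold of dimension $\mv^2+2$ (a point if $\mv^2=-2$).
For $k=1$ this dimension is $2g-2r\lfloor g/r\rfloor$.
\end{Cor}

\subsection*{Proof ideas}
The argument has three steps.
\begin{enumerate}
\item If the slopes of a sheaf lie in an interval and its $\ch_2$ is almost as large
as Bogomolov's inequality permits, then the slopes are endpoints of the interval.
This gives at once that $\Psi$ is well defined, injective and unramified.

\item Given $F\in\bn$, let $K$ be the part of slope at least $-1/\sqrt{g-1}$ in the
Harder--Narasimhan filtration of $\ker(H^0(F)\otimes\cO_X\to F)$, and put
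\[
G(F)=\big(H^0(F)\otimes\cO_X\big)/K .
\]
Mukai's inequality bounds $\ch_2(G(F))$ from below in terms of $h^0(F)$, and
semistability of $F$ bounds it from above. The two bounds almost agree, which forces
$G(F)\in M_X(\mv)$ and $G(F)|_C\cong F$.

\item The construction $G$ is a functor, and the same bounds hold in rank $2r$.
A tangent vector to $\bn$ is a self-extension of $F$, and applying $G$ lifts it to $X$.
So $d\Psi$ is surjective.
\end{enumerate}

Several ingredients have a history. The kernel in step (2) is Lazarsfeld's
\cite{Laz86}, and applying Mukai's inequality to the factors of a filtration of it is
a familiar method; see \cite{LC13,Sha26}. Step (1) adapts Bogomolov's proof of his
restriction theorem (see \cite[Section 7.3]{HL10}, \cite{Lan04}, and
\cite[Section 3]{ABS14} for rank two on a K3 surface) and Mumford's derivation of
vanishing theorems from Bogomolov's inequality. The plan of comparing two bounds for
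$\ch_2$ comes from \cite{Fey20,FL21,Fey22}. In particular, our upper bound is a
sheaf-theoretic counterpart of the triangle which contains the Harder--Narasimhan
polygon in those papers, and the form $\Phi_{\alpha,\beta}$ below is the equation of a
numerical wall. We prove the upper bound by maximising a parabolic degree in the sense
of \cite{MY92}. No theorem from the wall-crossing papers is used.

\subsection*{Outlook}
The bound on $g$ is not optimised. For suitable Mukai vectors, wall-crossing reaches
genus as low as $11$, and it also treats curves in $|mH|$; see \cite{Fey20,CLW25}.
We do not address those cases.

\subsection*{Plan}
Section~\ref{sec:review} collects the standard facts that we need.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, apart from two short
computations which are carried out in Section~\ref{sec:estimates}.

\section{Review: slope stability on K3 surfaces}\label{sec:review}

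Throughout we put
\[
n=g-1=\tfrac12H^2>16r^6,\qquad \mu=\frac kr\in(0,1),\qquad \eps=\frac1{2r^2}.
\]
Condition \eqref{eq:s} then reads
\begin{equation}\label{eq:s2}
rs\le nk^2+1<r(s+1).
\end{equation}
For a coherent sheaf $A$ on $X$ define $d(A)$ and $e(A)$ by
\[
c_1(A)=d(A)H,\qquad \ch_2(A)=n\,e(A).
\]
Both are additive in exact sequences, and $d\ge0$ on torsion sheaves. By
Riemann--Roch, $\chi(A)=2\rk(A)+\ch_2(A)$. The Mukai vector of $A$ is
$(\rk A,\,c_1(A),\,\chi(A)-\rk A)$.

\subsection*{Slopes}
The slope of a sheaf of positive rank is $d/\rk$. Slope-(semi)stable sheaves are
torsion-free by definition. Refining the Harder--Narasimhan filtration, one filters any
torsion-free sheaf $A$ by slope-stable factors of non-increasing slope
\cite[Section 1.6]{HL10}. We call the slopes of these factors \emph{the slopes of $A$}.

The slopes of $A$ are $\le\beta$ if and only if every non-zero subsheaf has slope
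$\le\beta$. They are $\ge\alpha$ if and only if every non-zero torsion-free quotient
has slope $\ge\alpha$. Thus upper bounds pass to subsheaves. Lower bounds pass to
torsion-free quotients, and to torsion-free sheaves of the same rank containing $A$.
Both kinds of bound are preserved by extensions. If all slopes of $A$ exceed all
slopes of $B$, then $\Hom(A,B)=0$.

A slope-stable sheaf $A$ is simple, so $\chi(A,A)\le2$ by Serre duality. By
Riemann--Roch this is \emph{Mukai's inequality} \cite{Muk84}:
\begin{equation}\label{eq:mukai}
\rk(A)\big(\rk(A)+\ch_2(A)\big)\le n\,d(A)^2+1 .
\end{equation}
For a sheaf of positive rank put
\[
\delta(A)=\frac{d(A)^2}{\rk(A)}-e(A).
\]
This is a multiple of the discriminant, so $\delta(A(-H))=\delta(A)$. By
\eqref{eq:mukai}, slope-stable sheaves satisfy Bogomolov's inequality $\delta\ge0$.

\subsection*{Sheaves on the curve}
Since $\Pic(X)=\Z H$, the curve $C$ is integral. We regard a sheaf $F$ on $C$ as a
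torsion sheaf on $X$. Then $d(F)$ is its rank on $C$, and
$n\,e(F)=\chi(F)=\deg F-n\,d(F)$. It is (semi)stable if it is torsion-free on $C$ and
every non-zero proper subsheaf has smaller (or equal) ratio $\chi/d$. Thus, if $F$ is
semistable of rank $R$ and degree $2n\mu R$, then
\begin{equation}\label{eq:ss}
e(F')\le(2\mu-1)\,d(F')\qquad\text{for all }F'\subset F .
\end{equation}

\subsection*{Moduli spaces}
As $\gcd(r,k)=1$, all sheaves in $M_X(\mv)$ are slope-stable. Hence $M_X(\mv)$ is
smooth and projective of dimension $\mv^2+2$, with tangent space $\Ext^1_X(E,E)$ at $E$
\cite{Muk84}, \cite[Chapter 10]{Huy16}. It is non-empty, and it is a hyperk\"ahler
manifold, or a point if $\mv^2=-2$ \cite{Yos01}. This last fact is needed only for
Corollary~\ref{cor:main}.

The moduli space of stable sheaves on $C$ has tangent space $\Ext^1_C(F,F)$ at $F$.
\'Etale locally it has a universal family, whose cohomology is computed by a map of
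vector bundles $P^0\to P^1$. The minors expressing that the kernel has dimension at
least $r+s$ define the scheme structure of $\bn$ at stable points; we shall see that
$\bn$ has no other points. Near a sheaf $F$ with $h^0(F)=r+s$ one can take $P^0$ of
rank $r+s$, and then $\bn$ is the zero scheme of $P^0\to P^1$. Therefore $T_F\bn$
consists of the classes of those extensions of $\cO_C$-modules
\begin{equation}\label{eq:tangent}
0\longrightarrow F\xrightarrow{\ i\ }\widetilde F\xrightarrow{\ p\ }F\longrightarrow0
\end{equation}
for which $H^0(p)$ is surjective.

\section{Restriction and extension}\label{sec:main}

For $\alpha<\beta$ in $\frac1r\Z$ consider the additive function
\[
\Phi_{\alpha,\beta}(A)=e(A)-(\alpha+\beta)\,d(A)+\alpha\beta\rk(A).
\]
It equals $-\delta(A)$ when $A$ has slope $\alpha$ or $\beta$. The following lemma is
proved in Section~\ref{sec:estimates}.

\begin{Lem}\label{lem:gap}
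Let $A$ be torsion-free with slopes in $[\alpha,\beta]$. Then
$\Phi_{\alpha,\beta}(A)\le0$. If $\Phi_{\alpha,\beta}(A)>-\eps$, then each slope of $A$
equals $\alpha$ or $\beta$.
\end{Lem}

\begin{Lem}\label{lem:vanishing}
Let $A$ and $B$ be slope-semistable, of slopes $\beta>\alpha$ respectively, both in
$\frac1r\Z$. If $B$ is locally free and $\delta(A)+\delta(B)<\eps$, then
$\Ext^1(A,B)=0$.
\end{Lem}

\begin{proof}
Take an extension $0\to B\to W\to A\to0$. The slopes of $W$ lie in $[\alpha,\beta]$, and
$\Phi_{\alpha,\beta}(W)=-\delta(A)-\delta(B)>-\eps$. By Lemma~\ref{lem:gap} they all
equal $\alpha$ or $\beta$. Let $W_1\subset W$ be the Harder--Narasimhan piece of slope
$\beta$. Computing $d(W)-\alpha\rk(W)$ in two ways gives $\rk W_1=\rk A$, and hence
$d(W_1)=d(A)$.

If $W_1\cap B$ were non-zero, it would have slope less than $\beta$. The image of $W_1$
in $A$ would then satisfy $d>\beta\rk$, which is impossible. So $W_1$ embeds in $A$,
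with cokernel $Z$ of finite length. The extension splits over $W_1$, so its class comes
from $\Ext^1(Z,B)\cong H^1(B^\vee\otimes Z)^*=0$.
\end{proof}

\begin{Lem}\label{lem:free}
Let $A$ be slope-semistable with $\rk A=r$, $d(A)=k$ and $\chi(A)\ge r+s$. Then $A$ is
a slope-stable vector bundle with Mukai vector $\mv$. In particular, every
$E\in M_X(\mv)$ is locally free.
\end{Lem}

\begin{proof}
By coprimality, $A$ and its double dual $A^{\vee\vee}$ are slope-stable. Inequalities
\eqref{eq:mukai} and \eqref{eq:s2} give $\chi(A^{\vee\vee})\le r+s$. As
$A^{\vee\vee}/A$ has length $\chi(A^{\vee\vee})-\chi(A)$, we get $A=A^{\vee\vee}$ and
$\chi(A)=r+s$.
\end{proof}

\begin{Prop}\label{prop:restriction}
Let $E,E'\in M_X(\mv)$. Then
\begin{enumerate}
\item[(a)] $\Ext^1(E,E'(-H))=0$;
\item[(b)] $E|_C$ is stable and $h^0(E|_C)\ge r+s$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{eq:s2},
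\begin{equation}\label{eq:delta}
\delta(E)=\frac{nk^2-rs+r^2}{rn}<\frac{r+1}{n}<\frac\eps2 ,
\end{equation}
and likewise for $E'(-H)$. So (a) follows from Lemma~\ref{lem:vanishing}.

If $E|_C$ is not stable, it has a subsheaf $F'$ with $0<d(F')<r$ and
$e(F')\ge(2\mu-1)d(F')$, that is, $\Phi_{\mu-1,\mu}(F')\ge0$. Let $W$ be the preimage
of $F'$ in $E$. Since $E(-H)\subset W\subset E$, the slopes of $W$ lie in
$[\mu-1,\mu]$. Moreover
\[
\Phi_{\mu-1,\mu}(W)=-\delta(E)+\Phi_{\mu-1,\mu}(F')>-\eps .
\]
By Lemma~\ref{lem:gap}, each stable factor of $W$ has slope $(k-r)/r$ or $k/r$, and so
has rank divisible by $r$. Hence there is only one factor, and $d(W)\in\{k-r,k\}$.
This contradicts $d(W)=k-r+d(F')$.

Finally, $H^0(E(-H))=0$ and $H^2(E)=\Hom(E,\cO_X)^*=0$ for reasons of slope. Thus
$h^0(E|_C)\ge h^0(E)\ge\chi(E)=r+s$.
\end{proof}

\subsection*{Extending sheaves from the curve}
We now construct the inverse of $\Psi$.

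\begin{Def}\label{def:G}
For a torsion-free sheaf $F$ on $C$, let $N$ be the kernel of the evaluation map
$H^0(F)\otimes\cO_X\to F$, which need not be surjective. Let $K\subset N$ be the step of
the Harder--Narasimhan filtration such that $K$ has slopes $\ge-1/\sqrt n$ and $Q=N/K$
has slopes $<-1/\sqrt n$. Put
\[
G=G(F)=\big(H^0(F)\otimes\cO_X\big)/K .
\]
Evaluation induces an exact sequence
\[
0\longrightarrow Q\longrightarrow G\xrightarrow{\ \phi\ }F .
\]
\end{Def}

For a morphism $f\colon F\to F'$, the map $H^0(f)\otimes1$ sends $N$ into $N'$. It sends
$K$ into $K'$ because $\Hom(K,Q')=0$. Hence $G$ is an additive functor and $\phi$ is
natural. Moreover $G(f)$ is surjective whenever $H^0(f)$ is.

We apply this construction under the following assumption:
\begin{equation}\label{eq:hyp}
\begin{gathered}
F\text{ is semistable of rank }R\in\{r,2r\}\text{ and degree }2n\mu R,\\
\text{and }h^0(F)\ge\tfrac Rr(r+s).
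\end{gathered}
\end{equation}
The next lemma is the second computation proved in Section~\ref{sec:estimates}.

\begin{Lem}\label{lem:lower}
If $F$ satisfies \eqref{eq:hyp}, then $e(G)>\mu^2R-\eps$.
\end{Lem}

\begin{Prop}\label{prop:key}
If $F$ satisfies \eqref{eq:hyp}, then $G$ is slope-semistable of rank $R$ and slope
$\mu$, with $\delta(G)<\eps$. The image $\phi(G)$ has rank $R$ on $C$.
\end{Prop}

\begin{proof}
For a subsheaf $S\subset G$ let $\rho(S)=d(S)-d(S\cap Q)$ be the rank of $\phi(S)$ on
$C$. A torsion-free sheaf on $X$ is locally free at the generic point of $C$, and
$\phi(S'')/\phi(S')$ is a quotient of $(S''/S')|_C$ for $S'\subset S''\subset G$.
Therefore
\begin{equation}\label{eq:rank}
\rho(S'')-\rho(S')\le\rk(S''/S')\qquad\text{if $S''/S'$ is torsion-free.}
\end{equation}
Define
\[
\pi(S)=d(S)-\mu\rho(S)=d(S\cap Q)+(1-\mu)\rho(S)=(1-\mu)\,d(S)+\mu\,d(S\cap Q).
\]
The values of $\pi$ lie in $\frac1r\Z$. They are at most $R$, because $Q$ has negative
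slopes. So $\pi$ attains a maximum $m\ge\pi(0)=0$. By the last expression, saturating
$S$ does not decrease $\pi(S)$. Hence the maximum is attained by a saturated subsheaf.

\medskip\noindent\textbf{Step 1.}
\emph{If $S\subset G$ is saturated and $\pi(S)=m$, then $G/S$ has slopes in $[0,\mu]$
and $S\cap Q$ has slopes in $[\mu-1,0)$.}

The sheaf $G/S$ is globally generated, so its slopes are non-negative. For any subsheaf
$A=S''/S$ of $G/S$, maximality and \eqref{eq:rank} give
\[
0\ge\pi(S'')-\pi(S)\ge d(A)-\mu\rk(A).
\]
So the slopes of $G/S$ are at most $\mu$.

The slopes of $S\cap Q\subset Q$ are negative. Let $B=(S\cap Q)/Q_0$ be a torsion-free
quotient, and let $S'$ be the saturation of $Q_0$ in $S$. Then $S'\cap Q=Q_0$, and
$S/S'$ is torsion-free of the same rank as $B$. Maximality and \eqref{eq:rank} give
\[
0\le\pi(S)-\pi(S')\le d(B)+(1-\mu)\rk(B).
\]
So the slopes of $S\cap Q$ are at least $\mu-1$.

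\medskip\noindent\textbf{Step 2.}
Take $S$ as in Step 1. Lemma~\ref{lem:gap}, for the intervals $[0,\mu]$ and
$[\mu-1,0]$, and semistability \eqref{eq:ss} yield
\begin{align*}
e(G)&=e(G/S)+e(S\cap Q)+e(\phi(S))\\
&\le\mu\,d(G/S)+(\mu-1)\,d(S\cap Q)+(2\mu-1)\rho(S)\;=\;\mu\,d(G)-m .
\end{align*}
Substituting $d(G)=\pi(G)+\mu\rho(G)$ and using Lemma~\ref{lem:lower}, we obtain
\[
\eps>\mu^2R-e(G)\ge\mu^2\big(R-\rho(G)\big)+\mu\big(m-\pi(G)\big)+(1-\mu)\,m .
\]
The three terms on the right are non-negative elements of $r^{-2}\Z$, so they all
vanish. Thus $\rho(G)=R$ and $m=\pi(G)=0$. It follows that
\[
d(G)=\mu R,\qquad d(Q)=(\mu-1)R .
\]

\medskip\noindent\textbf{Step 3.}
The torsion subsheaf $T\subset G$ meets $Q$ trivially, so it embeds in $F$. Since
$(1-\mu)\rho(T)=\pi(T)\le m=0$ and $F$ is torsion-free on $C$, we have $T=0$.

Step 1 now applies both to $S=0$ and to $S=G$. So the slopes of $G$ are at most $\mu$,
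and those of $Q$ lie in $[\mu-1,0)$. By \eqref{eq:ss} and Lemma~\ref{lem:lower},
\[
\Phi_{\mu-1,0}(Q)=e(G)-e(\phi(G))-(1-\mu)^2R\ \ge\ e(G)-\mu^2R\ >\ -\eps .
\]
By Lemma~\ref{lem:gap}, every slope of $Q$ equals $\mu-1$. Hence $\rk G=\rk Q=R$.
Therefore $G$ has slope $\mu$ and is slope-semistable, and
$\delta(G)=\mu^2R-e(G)<\eps$.
\end{proof}

\begin{Prop}\label{prop:extension}
Let $F\in\bn$ and $G=G(F)$. Then $G\in M_X(\mv)$, the map $\phi$ induces an isomorphism
$G|_C\cong F$, and $h^0(F)=r+s$.
\end{Prop}

\begin{proof}
Apply Proposition~\ref{prop:key} with $R=r$. By Lemma~\ref{lem:vanishing},
$H^1(G)=\Ext^1(G,\cO_X)^*=0$. Also $H^2(G)=\Hom(G,\cO_X)^*=0$. By construction, every
section of $F$ lifts to $G$. Hence
\[
\chi(G)=h^0(G)\ge h^0(F)\ge r+s .
\]
By Lemma~\ref{lem:free}, $G$ is a vector bundle in $M_X(\mv)$, and equality holds
throughout. The map $G|_C\to F$ has rank $r$, so it is injective. Both sheaves have the
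same Euler characteristic, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
By Lemma~\ref{lem:free} and Proposition~\ref{prop:restriction}(b), restricting families
to $C$ defines a morphism from $M_X(\mv)$ to the moduli space of stable sheaves on $C$.
Its image lies in $\bn$. Since $M_X(\mv)$ is reduced, it factors through a morphism
$\Psi\colon M_X(\mv)\to\bn$. By Proposition~\ref{prop:extension}, $\Psi$ is surjective.
In particular, every $F\in\bn$ is a stable vector bundle with $h^0(F)=r+s$.

By Proposition~\ref{prop:restriction}(a), an isomorphism $E|_C\cong E'|_C$ lifts to a
non-zero map $E\to E'$, which is an isomorphism by stability. So $\Psi$ is injective.
The same vanishing shows that the restriction map
\[
d\Psi\colon\Ext^1_X(E,E)\longrightarrow T_{E|_C}\bn\subset\Ext^1_C(E|_C,E|_C)
\]
is injective. As $M_X(\mv)$ is projective, $\Psi$ is a bijective closed immersion.

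We claim that $d\Psi$ is also surjective. Let $F\in\bn$ and $E=G(F)$, and represent a
tangent vector at $F$ by an extension \eqref{eq:tangent}. Then $\widetilde F$ is
semistable with $h^0(\widetilde F)=2(r+s)$, so it satisfies \eqref{eq:hyp} with $R=2r$.
By Proposition~\ref{prop:key}, $\widetilde E=G(\widetilde F)$ is slope-semistable of
rank $2r$ and slope $\mu$. Applying the functor $G$ to \eqref{eq:tangent} gives a
complex
\begin{equation}\label{eq:lift}
0\longrightarrow E\xrightarrow{\ G(i)\ }\widetilde E\xrightarrow{\ G(p)\ }E
\longrightarrow0 .
\end{equation}
The map $G(p)$ is surjective because $H^0(p)$ is. The map $G(i)$ is non-zero because
$\phi\circ G(i)=i\circ\phi$, so it is injective by stability of $E$. Thus $\ker G(p)$ is
a torsion-free sheaf which contains the vector bundle $E$ and has the same rank and
first Chern class. It therefore equals $E$, and \eqref{eq:lift} is exact.

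The sequence \eqref{eq:lift} remains exact on restriction to $C$. The natural maps
$\phi$ send this restriction to \eqref{eq:tangent}, and they are isomorphisms on the
two outer terms. So $d\Psi$ sends the class of \eqref{eq:lift} to the given tangent
vector, which proves the claim.

Hence $\dim T_F\bn=\mv^2+2=\dim_F\bn$ for all $F$. So $\bn$ is smooth, and the bijective
closed immersion $\Psi$ is an isomorphism. The remaining assertions of
Corollary~\ref{cor:main} follow from $\omega_C=\cO_C(H)$, the description of $M_X(\mv)$
in Section~\ref{sec:review}, and the equality $s=\lfloor g/r\rfloor$ for $k=1$.
\end{proof}

\section{The numerical estimates}\label{sec:estimates}

Both postponed lemmas follow from \eqref{eq:mukai}, applied to one stable factor at a
time.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By additivity we may assume that $A$ is slope-stable, say of rank $a$. Put
$x=\beta a-d(A)$ and $y=d(A)-\alpha a$. These are non-negative elements of $\frac1r\Z$,
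and
\[
\Phi_{\alpha,\beta}(A)=-\frac{xy}{a}-\delta(A)\le-\frac{xy}{a}\le0 .
\]
If the slope of $A$ is neither $\alpha$ nor $\beta$, then $x,y\ge1/r$. Since
$x+y=(\beta-\alpha)a$, this gives
\[
\frac{xy}{a}=\frac{\beta-\alpha}{1/x+1/y}\ge\frac1{2r^2}=\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We first check that all slopes of $N$ are negative. They are at most $0$, since
$N\subset H^0(F)\otimes\cO_X$. A slope-stable subsheaf of $N$ of slope $0$ has a
non-zero map to $\cO_X$, so it is the ideal sheaf $I_Z$ of a finite subscheme. Its
inclusion in $H^0(F)\otimes\cO_X$ extends to $\cO_X$. This gives a non-zero section of
$F$ annihilated by $I_Z$, which is impossible because $F$ is torsion-free on $C$.

Thus each stable factor $A$ of $K$ or of $Q$ has $c(A):=-d(A)\ge1$. The sum of these
integers is $-d(N)$. This is the rank on $C$ of the image of the evaluation map, so it
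is at most $R$.

A factor $A$ of $Q$ has $\rk A<c(A)\sqrt n$. A factor $A$ of $K$ has
$\rk A\ge c(A)\sqrt n$, so \eqref{eq:mukai} gives
\[
\rk A+\ch_2(A)\le\frac{n\,c(A)^2+1}{c(A)\sqrt n}
\le c(A)\Big(\sqrt n+\frac1{\sqrt n}\Big).
\]
We sum over all factors, using $\rk K+\rk Q=h^0(F)$ and $\ch_2(K)=-n\,e(G)$. This gives
\[
h^0(F)-n\,e(G)\le R\sqrt n+\frac R{\sqrt n}\le R\sqrt n+1 .
\]
On the other hand, \eqref{eq:s2} gives $r+s>n\mu^2r+r-1$, so $h^0(F)>n\mu^2R+1$.
Since $R\le2r$ and $\sqrt n>4r^3$, we conclude that
\[
e(G)>\mu^2R-\frac R{\sqrt n}>\mu^2R-\eps .\qedhere
\]
\end{proof}

\begin{Rem}
The size of the genus is used only in \eqref{eq:delta} and in the proof of
Lemma~\ref{lem:lower}. The single inequality $2r/\sqrt{g-1}<\eps$, which is the
hypothesis $g>16r^6+1$, covers both uses.
\end{Rem}

\end{document}
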